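\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\eu}{eu}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Pn}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{constant}}
\newtheorem*{introC}{Theorem \ref{milnor}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Semicontinuity of multiplicities of jumping numbers}
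\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a family of ideals of finite colength, the number of jumping numbers in any half-open unit interval, counted with multiplicity, is upper semicontinuous. Its drop is controlled by the Milnor numbers of complete intersections in the ideal, and when these are constant, so are all jumping numbers and their multiplicities. We deduce comparison theorems for nested ideals and for base loci. Finally, we express every multiplicity in terms of Hodge numbers of Milnor fibres, which identifies the smallest jumping number in each class modulo the integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $n$, and let $\fa\subset\cO_X$ be an ideal of finite colength. The function
$$N_\fa(c)=\dim_\CC \cO_X/\cJ(\fa^c)\qquad(c\ge0)$$
is a step function. Its discontinuities are the \emph{jumping numbers} of $\fa$, and the height $m(c)$ of the step at $c$ is the \emph{multiplicity} of $c$ \cite{ELSV}. Pande proved that $m(c+j)$ is a polynomial in the natural number $j$, and related its coefficient of degree $n-1$ to the Rees valuations \cite{Pan}.

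The jumping numbers below $1$ are the spectral numbers below $1$ of a general element of $\fa$ \cite{Bud}. Two basic theorems describe the spectrum of an isolated hypersurface singularity in a family: the number of spectral numbers in a half-open unit interval is upper semicontinuous \cite{Var83,St85}, and the spectrum is constant if the Milnor number is \cite{Var82}. Beyond $1$, the spectrum of a general element no longer determines the jumping numbers of $\fa$. The aim of this paper is to prove both theorems for the entire sequence of jumping numbers of an ideal.

Write $\Delta N(c)=N(c+1)-N(c)$, so that $\Delta N_\fa(c)$ counts the jumping numbers in $(c,c+1]$. For $1\le k\le n$, let $\mu_k(\fa)$ be the least Milnor number of an isolated complete intersection singularity defined by $k$ elements of $\fa$, summed over the points of $V(\fa)$. Put $\mu_0=0$. By a \emph{family} we mean an ideal $\fa$ on $X\times T$, where $T$ is a smooth connected curve and $V(\fa)$ is finite over $T$. No flatness is required. We write $\fa_t=\fa\cdot\cO_{X\times\{t\}}$.

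\begin{introA}
Let $\fa$ be a family and $0\in T$. For all $t$ in a neighbourhood of $0$,
$$\Delta^kN_{\fa_t}(c)\le\Delta^kN_{\fa_0}(c)\qquad\text{for all }k\ge0\text{ and }c\ge0.$$
For $k<n$ and $c<1$, the two sides differ by at most $\delta_k+\delta_{k+1}$, where $\delta_k=\mu_k(\fa_0)-\mu_k(\fa_t)$.
\end{introA}

For $k=0$ the first inequality is a known consequence of the restriction theorem \cite[Section 9.5]{Laz}. For $k=1$ it says that \emph{the number of jumping numbers in every interval $(c,c+1]$ is upper semicontinuous}. This fails for open unit intervals, and for intervals of length arbitrarily close to one (Examples \ref{exA} and \ref{exB}). The upper bound gives the constancy theorem.

\begin{introB}
Let $\fa$ be a family with $V(\fa)=\{x\}\times T$. If $\mu_1(\fa_t),\dots,\mu_r(\fa_t)$ are constant, then so are the jumping numbers in $(0,r]$ and their multiplicities. If $r=n$, then all jumping numbers and their multiplicities are constant.
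\end{introB}

In Section 5 we apply these results to nested ideals, to monomial ideals and to base loci of linear systems. We also prove an inequality for products of ideals, whose limiting case is the Minkowski inequality for Hilbert--Samuel multiplicities.

Pande observed that the jumping numbers in $(0,1)$ and in $(n-1,n]$ have geometric interpretations, and asked how to find the smallest jumping number in a given class modulo $\ZZ$ \cite[Section 4]{Pan}. Section 6 gives an answer in terms of monodromy. Suppose $V(\fa)=\{x\}$, and let $f_1,\dots,f_n$ be general elements of $\fa$. Let $M_k$ be the Milnor fibre of $f_k$ on $V(f_1,\dots,f_{k-1})$, and let $s_k(\alpha)$ be the multiplicity of the monodromy eigenvalue $e^{-2\pi i\alpha}$ on $\Gr_F^{n-k}H^{n-k}(M_k,\CC)$.

\begin{introC}
For $0<\alpha\le1$ and every integer $j\ge0$, we have
$m(\alpha+j)=\sum_{k=1}^n\binom{j}{k-1}s_k(\alpha)$.
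Hence the smallest jumping number in $\alpha+\ZZ$ is $\alpha+k-1$, where $k$ is the least index with $s_k(\alpha)\ne0$.
\end{introC}

The closest earlier results are Elkik's semicontinuity of the geometric genus \cite{Elk}, and the semicontinuity theorems for complete intersection singularities of Steenbrink and Ebeling--Steenbrink \cite{St85,ES}. Our use of cyclic covers and vanishing cycles comes from \cite{Var83,St85}, and we claim no new Hodge theory. The additional point is that the finite differences of $N_\fa$ are invariants of complete intersections, which makes these methods available at every exponent. Other connections between multiplier ideals and Hodge theory appear in \cite{BS,DMS,Dir}. Our results are confined to ideals of finite colength in characteristic zero. They say nothing about jumps at embedded points of a positive-dimensional subscheme.

\section{Review of Multiplier Ideals and Vanishing Cycles}

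We work over $\CC$. Since $V(\fa)$ is finite (over $T$, for a family), we may replace $X$ by a smooth projective compactification of an affine neighbourhood of the relevant points, shrinking $T$ if necessary. So we assume that $X$ is projective. We write $\eu$ for the topological Euler characteristic, and $e(\fa)$ for the sum of the Hilbert--Samuel multiplicities of $\fa$.

\subsection{Multiplier Ideals}
Let $\pi:Y\to X$ be a log resolution of $\fa$ that is an isomorphism outside $V(\fa)$, with $\fa\cO_Y=\cO_Y(-F)$. Then $\omega_X\otimes\cJ(\fa^c)=\pi_*\omega_Y(-\lfloor cF\rfloor)$, and the higher direct images vanish \cite[Theorem 9.4.1]{Laz}. Hence, for every line bundle $L$ on $X$ and every $c\ge0$,
\begin{equation}\label{chi}
\chi\big(Y,\omega_Y(-\lfloor cF\rfloor)\otimes\pi^*L\big)=\chi(X,\omega_X\otimes L)-N_\fa(c).
\end{equation}
If an integer $M$ is divisible by all coefficients of $F$, then $N_\fa$ is constant on each interval $[j/M,(j+1)/M)$.

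\subsection{Milnor Numbers}
We use the following facts from \cite{Loo}. The Milnor fibre of an isolated complete intersection singularity of dimension $d$ is a bouquet of $\mu$ spheres of dimension $d$. For $d=0$, $\mu$ is the length minus one, so $\mu_n(\fa)=e(\fa)-1$ if $V(\fa)$ is a point. The Milnor number is upper semicontinuous, and it is unchanged when the equations are modified by terms of sufficiently high order.

Let $Z\subset X$ be a complete intersection of very ample divisors, of dimension $d\ge0$ and with isolated singularities. Let $\mu(Z)$ be the sum of its Milnor numbers. A smoothing $Z'$ in the same linear systems replaces a contractible neighbourhood of each singular point by the Milnor fibre. Thus
\begin{equation}\label{euler}
\eu(Z)=\eu(Z')-(-1)^d\mu(Z).
\end{equation}

\subsection{Vanishing Cycles}
Let a finite abelian group $G$ act on a variety $W$, and let $\varrho$ be a character of $G$. Put
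$$e^p_\varrho(W)=\sum_i(-1)^i\dim\Gr^p_FH^i_c(W,\CC)_\varrho .$$
This number is additive on $G$-stable decompositions, and it vanishes if $p>\dim W$. So if $W$ is projective, reduced and of pure dimension $d$, with equivariant resolution $\widetilde W$, then
\begin{equation}\label{top}
e^d_\varrho(W)=e^d_\varrho(\widetilde W)=(-1)^d\chi(\widetilde W,\omega_{\widetilde W})_\varrho .
\end{equation}

The next lemma is the standard mechanism behind semicontinuity of Hodge numbers.

\begin{lem}\label{hodge}
Let $W\to T$ be flat and projective, with $G$ acting on $W$ over $T$. Suppose the fibres are local complete intersections of pure dimension $d\ge1$ with isolated singularities. Let $\Phi$ be the hypercohomology in degree $d$ of the vanishing cycles at $0\in T$. Then, for general $t$ and all $p$ and $\varrho$,
$$\dim\Gr_F^p\Phi_\varrho=(-1)^d\big(e^p_\varrho(W_t)-e^p_\varrho(W_0)\big).$$
\end{lem}

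\begin{proof}
Since $W$ is a local complete intersection, $\QQ_W[d+1]$ is perverse, and therefore so is $\varphi\QQ_W[d]$; see \cite[Chapter 5]{Dim}. The latter is supported on the finite singular locus of $W_0$. Hence $\varphi\QQ_W$ has hypercohomology only in degree $d$. By \cite{Sai}, there is an equivariant exact sequence of mixed Hodge structures
$$\cdots\to H^i(W_0)\to\mathbb H^i(W_0,\psi\QQ_W)\to\mathbb H^i(W_0,\varphi\QQ_W)\to\cdots .$$
The middle term is the limit of the admissible variation $H^i(W_t)$. So its $\varrho$-part has the same graded dimensions for $F$ as $H^i(W_t)_\varrho$ for general $t$. Now apply $\Gr^p_F$ and take alternating sums.
\end{proof}

\section{Finite Differences and Complete Intersections}

Let $L$ be a very ample line bundle on $X$.

\begin{dfn}
Sections $f_1,\dots,f_n$ of $\fa\otimes L$ are \emph{transversal} if, on a log resolution as above, $\operatorname{div}\pi^*f_i=F+D_i$, where the $D_i$ are smooth and $F_{\rm red}+\sum D_i$ is a reduced divisor with simple normal crossings. We then put
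$$Z_k=V(f_1,\dots,f_k),\qquad\widetilde Z_k=D_1\cap\dots\cap D_k,\qquad Z_0=X,\qquad\widetilde Z_0=Y.$$
\end{dfn}

By Bertini's theorem, general members of a space of sections generating $\fa\otimes L$ are transversal. The scheme $Z_k$ is smooth of codimension $k$ outside the finite set $V(\fa)$, so it is a complete intersection with isolated singularities. For $k<n$ it is reduced, and $\widetilde Z_k\to Z_k$ is a resolution. We omit pullbacks of line bundles from the notation.

\begin{Pn}\label{diff}
For $0\le k\le n$, $c\ge0$ and any line bundle $P$ on $X$,
$$\Delta^kN_\fa(c)=\chi(Z_k,\omega_{Z_k}\otimes P)-\chi\big(\widetilde Z_k,\omega_{\widetilde Z_k}(-\lfloor cF\rfloor)\otimes P\big).$$
In particular, $\Delta^nN_\fa(c)=(L^n)-\#(Z_n\setminus V(\fa))=e(\fa)$, and $\Delta^kN_\fa=0$ for $k>n$.
\end{Pn}

\begin{proof}
By adjunction and the Koszul resolution of $\cO_{Z_k}$, the first term equals
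$$\sum_{i=0}^k(-1)^{k-i}\binom ki\chi(X,\omega_X\otimes L^i\otimes P).$$
Since $\cO_Y(D_j)=L(-F)$, the Koszul resolution of $\cO_{\widetilde Z_k}$ shows that the second term equals
$$\sum_{i=0}^k(-1)^{k-i}\binom ki\chi\big(Y,\omega_Y(-\lfloor(c+i)F\rfloor)\otimes L^i\otimes P\big).$$
Subtracting and using \eqref{chi} gives the formula.

The finite set $\widetilde Z_n$ does not meet $F$. So it equals $Z_n\setminus V(\fa)$, and $f_1,\dots,f_n$ generate a reduction of $\fa$ at each point of $V(\fa)$. The length of $Z_n$ along $V(\fa)$ is therefore $e(\fa)$.
\end{proof}

Newton's interpolation formula now reads, for integers $j\ge0$,
\begin{equation}\label{newton}
\Delta^kN_\fa(c+j)=\sum_{i=0}^{n-k}\binom ji\Delta^{k+i}N_\fa(c).
\end{equation}

\section{Jumping Numbers in Families}

\begin{thm}\label{main}
Let $\fa$ be a family and $0\in T$. Put
$$E_k(c)=\Delta^kN_{\fa_0}(c)-\Delta^kN_{\fa_t}(c),\qquad\delta_k=\mu_k(\fa_0)-\mu_k(\fa_t).$$
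For all $t$ in a Zariski neighbourhood of $0$, the following hold.
\begin{enumerate}
\item $E_k(c)\ge0$ for all $k\ge0$ and $c\ge0$.
\item For $0\le k<n$, we have $E_k(0)\le\delta_k$, and $E_k(c)\le\delta_k+\delta_{k+1}$ for $0\le c<1$.
\end{enumerate}
\end{thm}

The proof identifies $E_k(c)$ with one Hodge number of the vanishing cycles of a family of cyclic covers.

\begin{proof}
\emph{Step 1: Choice of equations.}
We shrink $T$ around $0$ whenever necessary, and assume it is affine. Fix a log resolution of $\fa_0$. Fix also a log resolution of $\fa$ over $T\setminus\{0\}$, which by generic smoothness we may assume restricts to a log resolution of every $\fa_t$ with $t\ne0$. Denote the resulting divisors by $F_t$, and choose $M\ge2$ divisible by all their coefficients.

For each $x\in V(\fa_0)$ and each $k$, choose $k$ elements of $\fa_{0,x}$ with the least Milnor number. Take $s$ so large that changing them modulo $\fm_x^s\fa_{0,x}$ does not change this number. For a sufficiently ample $H$ on $X$ and $L=H^M$, there is a finite-dimensional space $V\subset H^0(X\times T,\fa\otimes L)$ that generates $\fa\otimes L$ and surjects onto
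$$\bigoplus_{x\in V(\fa_0)}(\fa_{0,x}/\fm_x^s\fa_{0,x})\otimes L.$$
Let $f_1,\dots,f_n\in V$ be general. They are transversal for $\fa_0$ and, after shrinking $T$, for every $\fa_t$. The schemes $Z_k=V(f_1,\dots,f_k)\subset X\times T$ are complete intersections with fibres $Z_{k,t}$ of dimension $n-k$, so they are flat over $T$. The semicontinuity of the Milnor number on $V^k$ and the definition of $\mu_k$ give
\begin{equation}\label{mus}
\mu(Z_{k,0})=\mu_k(\fa_0),\qquad\mu(Z_{k,0})\ge\mu(Z_{k,t})\ge\mu_k(\fa_t).
\end{equation}
Here the middle inequality is semicontinuity over $T$. In particular $\delta_k\ge0$.

\emph{Step 2: The cyclic cover.}
Fix $k<n$ and put $d=n-k$. Let $W\to Z_k$ be the cover $w^M=f_{k+1}$ in the total space of $H$, with its action of the group $G$ of $M$-th roots of unity. It is flat over $T$. Each $W_t$ is a local complete intersection, and it is smooth outside the finite preimage of $V(\fa_t)$, since $Z_{k,t}$ and $Z_{k+1,t}$ are smooth there. So Lemma \ref{hodge} applies.

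The normalized cyclic cover of $\widetilde Z_{k,t}$ branched along $F_t+D_{k+1}$ is birational to $W_t$. Since the branch divisor has simple normal crossing support, this cover has rational singularities. The direct image of its canonical sheaf is
$$\bigoplus_{j=0}^{M-1}\omega_{\widetilde Z_{k,t}}\big(-\lfloor\tfrac jM(F_t+D_{k+1})\rfloor\big)\otimes H^j;$$
see \cite[Section 3]{EV}. The group acts on the $j$-th summand by a character $\varrho_j$. These characters are distinct and independent of $t$, and $\varrho_0$ is trivial. The reduced divisor $D_{k+1}$ does not contribute to the round-down. Proposition \ref{diff} therefore gives
$$\chi(\omega_{\widetilde W_t})_{\varrho_j}=\chi(\omega_{Z_{k,t}}\otimes H^j)-\Delta^kN_{\fa_t}(j/M).$$
The first term on the right is independent of $t$, by the Koszul resolution. From \eqref{top} and Lemma \ref{hodge} we obtain, for $t\ne0$,
\begin{equation}\label{key}
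E_k(j/M)=\dim\Gr_F^d\Phi_{\varrho_j}.
\end{equation}

\emph{Step 3: The total dimension.}
The group $G$ acts freely on $W_t$ over $Z_{k,t}\setminus Z_{k+1,t}$, and trivially over $Z_{k+1,t}$. Hence $\sum_pe^p_{\varrho_j}(W_t)$ equals $\eu(Z_{k,t})$ if $j=0$, and $\eu(Z_{k,t})-\eu(Z_{k+1,t})$ if $j\ne0$. Sum Lemma \ref{hodge} over $p$, and apply \eqref{euler} in dimensions $d$ and $d-1$. Together with \eqref{mus}, this gives
\begin{align*}
\dim\Phi_{\varrho_0}&=\mu(Z_{k,0})-\mu(Z_{k,t})\le\delta_k,\\
\dim\Phi_{\varrho_j}&=\mu(Z_{k,0})-\mu(Z_{k,t})+\mu(Z_{k+1,0})-\mu(Z_{k+1,t})\le\delta_k+\delta_{k+1}\qquad(j\ne0).
\end{align*}
Since $E_k$ is constant on $[j/M,(j+1)/M)$, equation \eqref{key} proves (2). It also proves (1) for $k<n$ and $c<1$.

\emph{Step 4: The remaining cases.}
The map $Z_n\to T$ is finite and flat. It is \'etale at the points of $Z_{n,0}\setminus V(\fa_0)$, so these deform to distinct points of $Z_{n,t}\setminus V(\fa_t)$. Proposition \ref{diff} shows that $E_n\ge0$ and that $E_k=0$ for $k>n$. Now (1) follows for all $c$ from \eqref{newton}.
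\end{proof}

\begin{thm}\label{constant}
Let $\fa$ be a family with $V(\fa)=\{x\}\times T$, and let $1\le r\le n$. If $\mu_1(\fa_t),\dots,\mu_r(\fa_t)$ are constant, then $N_{\fa_t}(c)$ is independent of $t$ for $0\le c\le r$. If $r=n$, it is independent of $t$ for all $c\ge0$.
\end{thm}

\begin{proof}
Since $T$ is connected, it suffices to work near an arbitrary point $0\in T$. By Theorem \ref{main}, $E_i(\alpha)=0$ for $i<r$ and $0\le\alpha<1$. If $r<n$, then also $E_r(0)=0$. If $r=n$, then $E_n=e(\fa_0)-e(\fa_t)=\delta_n=0$. Both claims follow from $E_0(\alpha+j)=\sum_i\binom jiE_i(\alpha)$.
\end{proof}

\begin{eg}\label{exA}
Let $\fa=(y^2,x^2-ty)$, which has constant multiplicity $4$. The integral closure of $\fa_0$ is $(x,y)^2$, while $\fa_t\cong(u,v^4)$ for $t\ne0$. The jumping numbers up to $2$ are
$$\fa_0:\ 1,\tfrac32,\tfrac32,2,2,2,\qquad\qquad\fa_t:\ \tfrac54,\tfrac32,\tfrac74,2.$$
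Here $\delta_1=1$, $\delta_2=0$ and $E_1(0)=1$, so the upper bound in Theorem \ref{main} is attained. The lower bound is attained on $(\frac34,\frac74]$. The open interval $(1,2)$ contains two jumping numbers of $\fa_0$ and three of $\fa_t$, so semicontinuity fails for it.
\end{eg}

\begin{eg}\label{exB}
Let $\fa=(x^b,tx^{b-1})$ in one variable, with $b\ge3$. The interval $[\frac1{b-1},\frac{b-2}{b-1}]$ contains $b-3$ jumping numbers of $\fa_0$ and $b-2$ of $\fa_t$. Its length tends to $1$ as $b\to\infty$.
\end{eg}

\section{Inclusions, Base Loci and Products}

\subsection{Nested Ideals}
Let $\fm$ be the ideal of a point of $X$.

\begin{Cor}\label{nested}
Let $\fa\subset\fb$ be $\fm$-primary ideals.
\begin{enumerate}
\item We have $\Delta^kN_\fb\le\Delta^kN_\fa$ for all $k$. In particular, $\fa$ has at least as many jumping numbers as $\fb$ in every interval $(c,c+1]$.
\item If $\mu_k(\fa)=\mu_k(\fb)$ for $1\le k\le r$, then $\cJ(\fa^c)=\cJ(\fb^c)$ for all $c\le r$.
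\end{enumerate}
\end{Cor}

\begin{proof}
Apply Theorems \ref{main} and \ref{constant} to the family $\fa+t\fb$. In (2), the two multiplier ideals are nested and have the same colength.
\end{proof}

Rees's theorem \cite{Ree} implies that if $e(\fa)=e(\fb)$, then all multiplier ideals agree. Part (2) is a version of this statement for a bounded range of exponents.

For a monomial ideal with Newton polyhedron $P$, Howald's theorem \cite[Theorem 9.3.27]{Laz} says that $N(c)$ counts the points of $\ZZ_{>0}^n$ outside the interior of $cP$. So (1) gives the following inequality, in the spirit of Stanley's monotonicity theorem \cite{Sta}. If $P\subset Q$ are Newton polyhedra of ideals of finite colength, then for every real $c>0$,
$$\#\big(\ZZ^n\cap cP^\circ\setminus(c+1)P^\circ\big)\ \ge\ \#\big(\ZZ^n\cap cQ^\circ\setminus(c+1)Q^\circ\big).$$
Neither of the two regions need contain the other.

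\subsection{Base Loci}
The next result is the analogue of Varchenko's bound \cite{Var83} for the singular points of a projective hypersurface. Its case $k=n$ is B\'ezout's inequality $e(\fb)\le d^n$.

\begin{Cor}
Let $\fb$ be the base ideal of a linear system of hypersurfaces of degree $d$ in $\mathbb P^n$ with finite base locus. Then, for all $k\ge0$ and $c\ge0$,
$$\Delta^kN_\fb(c)\le\sum_{i=0}^k(-1)^{k-i}\binom ki\binom{\lfloor cd\rfloor+id}{n}.$$
\end{Cor}

\begin{proof}
Choose coordinates $(t:x_1:\dots:x_n)$ such that $t=0$ misses the base locus. The forms of the system generate a family $\fa$ on $\mathbb A^n\times\mathbb A^1$, with $\fa_t\cong\fb$ for $t\ne0$. The ideal $\fa_0$ is primary to the origin and generated in degree $d$, so its integral closure is $\fm^d$. Hence $N_{\fa_0}(c)=\binom{\lfloor cd\rfloor}{n}$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Products}
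Let $\xi_1(\fa)\le\xi_2(\fa)\le\cdots$ be the jumping numbers of an $\fm$-primary ideal, repeated according to multiplicity. Their reciprocals satisfy the analogue of Ky Fan's inequalities for eigenvalues. The proof is elementary, and uses the familiar device of a basis adapted to two filtrations.

\begin{Pn}
For $\fm$-primary ideals $\fa$ and $\fb$ and every $k\ge1$,
$$\sum_{i=1}^k\frac1{\xi_i(\fa\fb)}\le\sum_{i=1}^k\frac1{\xi_i(\fa)}+\sum_{i=1}^k\frac1{\xi_i(\fb)}.$$
\end{Pn}

\begin{proof}
On a common log resolution, with exceptional discrepancies $k_E$, put
$$\lambda_\fa(g)=\max_E\frac{\operatorname{ord}_E\fa}{\operatorname{ord}_Eg+k_E+1}.$$
Then $g\in\cJ(\fa^c)$ if and only if $\lambda_\fa(g)<1/c$, and $\lambda_{\fa\fb}\le\lambda_\fa+\lambda_\fb$.

Lift bases of the bigraded pieces of the two multiplier ideal filtrations. Since the two orders of taking associated graded spaces agree, we obtain elements $g_1,g_2,\dots$ and a permutation $\sigma$ of the positive integers with $\lambda_\fa(g_i)=1/\xi_i(\fa)$ and $\lambda_\fb(g_i)=1/\xi_{\sigma(i)}(\fb)$. The $g_i$ span the local ring modulo every $\cJ(\fa^s)$, hence modulo every $\fm$-primary ideal. Therefore
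$$N_{\fa\fb}(c)\le\#\{i:\ 1/\xi_i(\fa)+1/\xi_{\sigma(i)}(\fb)\ge1/c\}.$$
So $1/\xi_j(\fa\fb)$ is at most the $j$-th largest of the numbers $1/\xi_i(\fa)+1/\xi_{\sigma(i)}(\fb)$. Now sum over $j\le k$.
\end{proof}

For $k=1$ this is the subadditivity of the Arnold multiplicity. By \eqref{newton}, $1/\xi_i(\fa)\sim(e(\fa)/(n!\,i))^{1/n}$. So letting $k\to\infty$ recovers the inequality $e(\fa\fb)^{1/n}\le e(\fa)^{1/n}+e(\fb)^{1/n}$ of Teissier and Rees--Sharp \cite{RS}.

\section{Milnor Fibres and the Poincar\'e Series}

Suppose that $V(\fa)=\{x\}$. Let $f_1,\dots,f_n$ be transversal sections of $\fa\otimes L$, and let $h$ be a general section of $L$. Let $M_k$ be the Milnor fibre at $x$ of the function $f_k/h$ on $Z_{k-1}$. It has dimension $n-k$, and $M_n$ consists of $e(\fa)$ points. With the sign convention of \cite{BS} for the monodromy, put
$$s_k(\alpha)=\dim\Gr_F^{n-k}H^{n-k}(M_k,\CC)_{e^{-2\pi i\alpha}}\qquad(0<\alpha\le1).$$

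\begin{thm}\label{milnor}
For $0<\alpha\le1$ and every integer $j\ge0$, we have $m(\alpha+j)=\sum_{k=1}^n\binom j{k-1}s_k(\alpha)$. Equivalently,
$$\sum_{c>0}m(c)z^c=\sum_{k=1}^n\frac{z^{k-1}}{(1-z)^k}\sum_{0<\alpha\le1}s_k(\alpha)z^\alpha .$$
The class $\alpha+\ZZ$ contains a jumping number if and only if some $s_k(\alpha)$ is nonzero. Its smallest jumping number is then $\alpha+k-1$ for the least such $k$.
\end{thm}

\begin{proof}
By \eqref{newton}, it suffices to prove that $\Delta^{k-1}m(\alpha)=s_k(\alpha)$ for $1\le k\le n$. Write $\widetilde Z=\widetilde Z_{k-1}$. Proposition \ref{diff} gives $\Delta^{k-1}m(\alpha)=\chi(\mathcal G_\alpha)$, where
$$\mathcal G_\alpha=\omega_{\widetilde Z}(-\lfloor(\alpha-\varepsilon)F\rfloor)\big/\omega_{\widetilde Z}(-\lfloor\alpha F\rfloor),\qquad0<\varepsilon\ll1.$$
This sheaf is supported over $x$. It has no higher cohomology, by relative Kawamata--Viehweg vanishing for $\widetilde Z\to Z_{k-1}$.

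Suppose first that $\alpha<1$, and let $\lambda=e^{-2\pi i\alpha}$. Near $\pi^{-1}(x)$, the function $f_k/h$ has divisor $F+D_k$ on $\widetilde Z$. Since $D_k$ is reduced, the $\lambda$-part of its nearby cycles is supported on the projective set $F\cap\widetilde Z$. By proper base change, its hypercohomology is $H^*(M_k)_\lambda$. By \cite[Theorem 0.1]{BS}, the first Hodge piece of the underlying right $\mathcal D$-module is $\omega_{\widetilde Z}$ tensored with the jump at $\alpha$ of the multiplier ideals of $F+D_k$. This is $\mathcal G_\alpha$. Strictness of the direct image \cite{Sai} then gives
$$\Gr_F^{n-k}H^{n-k}(M_k)_\lambda\cong H^0(\mathcal G_\alpha),$$
as required.

For $\alpha=1$, note that $\sum_{0<\alpha\le1}\Delta^{k-1}m(\alpha)=\Delta^kN_\fa(0)$. So it is enough to show that
\begin{equation}\label{pg}
\Delta^kN_\fa(0)=\dim\Gr_F^{n-k}H^{n-k}(M_k).
\end{equation}
For $k=n$, both sides equal $e(\fa)$. For $k<n$, apply Lemma \ref{hodge}, with trivial group, to the family $W_t=Z_{k-1}\cap\{f_k=th\}$. Its general fibre is smooth, its special fibre is $Z_k$, and $\Phi=H^{n-k}(M_k)$. By \eqref{top}, the right side of \eqref{pg} is
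$$\chi(\omega_{W_t})-\chi(\omega_{\widetilde Z_k})=\chi(\omega_{Z_k})-\chi(\omega_{\widetilde Z_k}).$$
This equals the left side by Proposition \ref{diff}.
\end{proof}

The term $k=1$ is Budur's theorem \cite{Bud}, and $s_n(\alpha)/(n-1)!$ is the Rees coefficient of \cite{Pan}. The terms in between account for the jumping numbers that first appear in $(1,n-1]$.

\begin{eg}
Consider $\fa=(x^5+y^3,y^4)$, the example of \cite[Section 4]{Pan}. A general element has an $E_8$ singularity, and a second one has order $20$ on this branch. The Poincar\'e series is therefore
$$\frac{z^{8/15}+z^{11/15}+z^{13/15}+z^{14/15}}{1-z}+\frac{z}{(1-z)^2}\sum_{j=1}^{20}z^{j/20}.$$
By Theorem \ref{constant}, it is unchanged in any family supported at the origin with $\mu_1=8$ and $e=20$.
\end{eg}

\end{document}
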